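\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{\mathsf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Analytic Convex Bodies with Equal Width and Brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Examples of Campi and of Gardner and Vol\v{c}i\v{c} show that a convex body
need not be determined by the volumes of all its projections. They are
obtained by cutting and pasting, which cannot be done with real-analytic
bodies. We show that in $\R^3$ there nevertheless exist noncongruent analytic
convex bodies with the same width and brightness functions. This also settles
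a question of Martinez-Maure on the Minkowski problem for analytic hedgehogs.
In $\R^4$ we find a continuum of noncongruent analytic bodies with the same
width and brightness, although analytic bodies are determined by the full
list of their projection functions in every dimension $n\ge4$. The examples
come from functions whose mixed area measure vanishes by cancellation, rather
than by a degeneration of supports.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$j$th projection function} of a convex body $K\subset\R^n$ is
defined by
$$
 \pi_j(K)(E):=\mathrm{vol}_j(K|E),\qquad \dim E=j,
$$
where $1\le j\le n-1$ and $K|E$ is the orthogonal projection on the subspace
$E$. The functions $\pi_1(K)$ and $\pi_{n-1}(K)$ are called the \emph{width}
and the \emph{brightness} of $K$. By Alexandrov's projection theorem, any one
projection function determines an origin-symmetric body among all such
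bodies. What can be recovered in the absence of symmetry is a basic question
of geometric tomography \cite[Chapter 3]{Gar06}. The best one can hope for is
to recover $K$ up to translation and the reflection $K\mapsto-K$.

The existence of bodies of constant width shows that one function is not
enough. On the other hand, Nakajima \cite{Nak26} proved in 1926 that a smooth
body in $\R^3$ of constant width and constant brightness is a ball. This
result was extended to other smooth symmetric bodies by Chakerian
\cite{Cha67}, to nonsmooth bodies by Howard \cite{How06}, and to most pairs of
projection functions in higher dimension by Howard and Hug \cite{HH07}. In
each of these theorems, one of the two bodies being compared is centrally
symmetric. If neither is, then even the full list $\pi_1,\ldots,\pi_{n-1}$
may fail to distinguish noncongruent bodies. Such examples were given by
Campi \cite{Cam86}, by Gardner and Vol\v{c}i\v{c} \cite{GV93}, and, among
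polytopes, by Goodey, Schneider and Weil \cite{GSW97}.

These examples share a simple mechanism. A symmetric body is modified in two
disjoint regions, and one of the modifications is then moved to the antipodal
region. The second body is thus assembled from pieces of $K$ and pieces of
$-K$. Since analytic surfaces cannot be reassembled in this way, it is
natural to ask whether uniqueness is restored for analytic bodies. To our
knowledge, this question has remained open. In $\R^3$ it is a special case of
the uniqueness problem for hedgehogs with a given curvature function, for
which Martinez-Maure \cite{MM12} asked whether there exist noncongruent
analytic solutions. In this paper we answer both questions.

\subsection{Main results}

We call a convex body \emph{analytic} if its boundary is real-analytic with
positive Gauss curvature. Equivalently, its support function $h_K$ is
real-analytic on $\R^n\backslash\{0\}$, and $D^2h_K(x)$ is positive definite
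on $x^\perp$ for all $x\ne0$. Two sets are \emph{congruent} if an isometry of
$\R^n$, possibly orientation reversing, maps one onto the other.

Our first result shows that uniqueness fails in $\R^3$, whatever the
prescribed width.

\begin{thm}[Analytic pairs]
\label{thm:three}
Let $M\subset\R^3$ be an origin-symmetric analytic convex body. Arbitrarily
close to $M$, there exist noncongruent analytic convex bodies $K,L$ with
$$
 \pi_1(K)=\pi_1(L)=\pi_1(M),\qquad \pi_2(K)=\pi_2(L).
$$
In particular, $K$ and $L$ may be chosen to have constant width.
\end{thm}

Any $C^2$ function $f$ on $S^2$, extended to be positively $1$-homogeneous,
defines a \emph{hedgehog} $\nabla f(S^2)$ with support function $f$
\cite{LLR88}. Its \emph{curvature function} is the determinant of $D^2f(x)$
on $x^\perp$, which is the product of the principal radii of curvature. The
hedgehog is said to be analytic if $f$ is analytic, and \emph{projective} if
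$f$ is odd. The following answers the question of \cite{MM12}.

\begin{thm}[Analytic hedgehogs]
\label{thm:hedge}
There exist two noncongruent analytic projective hedgehogs in $\R^3$ with the
same curvature function.
\end{thm}

In four dimensions, width and brightness need not determine an analytic body
even locally: it may be possible to deform the body while keeping both fixed.

\begin{thm}[Analytic deformations]
\label{thm:four}
There is a family $(K_\tau)_{\tau\in\R/2\pi\mathbb{Z}}$ of analytic convex
bodies in $\R^4$, depending analytically on $\tau$, such that:
\begin{enumerate}[leftmargin=*,label=\alph*.]
\item $\pi_1(K_\tau)$ and $\pi_3(K_\tau)$ do not depend on $\tau$.
\item Each $K_\tau$ is congruent to $K_\sigma$ for at most $16$ values of
$\sigma$.
\end{enumerate}
\end{thm}

We complement these constructions by showing that Theorem \ref{thm:three}
extends neither to polynomial support functions nor to higher dimensions.

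\begin{thm}[Uniqueness]
\label{thm:unique}
Let $K,L\subset\R^n$ be analytic convex bodies with $\pi_1(K)=\pi_1(L)$ and
$\pi_2(K)=\pi_2(L)$. Then $L$ is a translate of $K$ or of $-K$ in each of the
following cases:
\begin{enumerate}[leftmargin=*,label=\alph*.]
\item $n=3$, and $h_K,h_L$ agree with polynomials on $S^2$.
\item $n\ge4$.
\end{enumerate}
\end{thm}

As the plane contains noncircular analytic bodies of constant width, the
question raised above is now decided in every dimension $n\ge 2$.

\begin{cor}
Analytic convex bodies in $\R^n$ are determined among analytic convex bodies,
up to congruence, by $\pi_1,\ldots,\pi_{n-1}$ if and only if $n\ge4$.
\end{cor}

\subsection{Discussion}

\subsubsection{Vanishing mixed area measures}

Two bodies in $\R^3$ with the same width have support functions $e+u+v$ and
$e+u-v$, where $e$ is even and $u,v$ are odd. They have the same brightness
exactly when the mixed area measure of $u$ and $v$ vanishes. When $u$ is the
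support function of a convex body, this is the equation that governs equality
in the Alexandrov-Fenchel inequality. For smooth positively curved bodies it
forces $v$ to be linear \cite[\S7.6]{Sch14}, while for full-dimensional
polytopes all other solutions are explained by the support of a mixed area
measure being small \cite{SvH23}. The cut-and-paste examples are of a similar
nature, as $u$ and $v$ can be taken to have disjoint supports. Our solutions
$u,v$ are nonlinear on every open set.

\subsubsection{The construction}

The equation in question is also that of infinitesimal bending, for which
separation of variables on surfaces of revolution goes back to Cohn-Vossen
\cite{CV29}. An odd function with rotational symmetry is a poor starting
point, however, because its Hessian vanishes along the equator. We instead
give both functions the same nonzero angular frequency, a quarter period out
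of phase. Only one Fourier mode of the mixed area measure then survives. What
makes the construction work is that the resulting ordinary differential
equation has no singularity at the poles, which leaves enough freedom to make
the solution odd. In $\R^4$, a suitable choice of the width allows us to use
the same radial profile for both functions, and this gives rise to a
continuous family.

\subsubsection{Remaining questions}

We do not know whether width and brightness alone determine analytic bodies
when $n\ge5$. Moreover, none of the bodies constructed here is centrally
symmetric, so our results do not decide whether Nakajima's theorem for width
and brightness extends to $n\ge4$.

\subsection{Organization of this paper}

Section \ref{sec:red} expresses equality of width and brightness in terms of
mixed curvature functions. Section \ref{sec:uniq} disposes of Theorem
\ref{thm:unique}. The main work is done in section \ref{sec:null}, where we
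construct analytic functions with vanishing mixed curvature. These are turned
into noncongruent bodies in section \ref{sec:proof}.

\section{Geometric reduction}
\label{sec:red}

From now on, functions on $S^{n-1}$ are identified with their positively
$1$-homogeneous extensions. For such a function $f$ of class $C^2$, we denote
by $A_f(x)$ the restriction of $D^2f(x)$ to $x^\perp$. As $D^2f(x)x=0$, the
cofactor matrix of $D^2f(x)$ has the form $R_f(x)\,xx^\top$. The scalar
$R_f$ is homogeneous of degree $-n-1$, and $R_f=\det A_f$ on $S^{n-1}$. Two
properties follow at once from the definition. First, on a hyperplane
$\{x_i=1\}$, the function $R_f$ is the Hessian determinant of the restriction
of $f$ to that hyperplane. Second, for $T\in GL(n)$,
\begin{equation}
\label{eq:cov}
 R_{f\circ T}=(\det T)^2\,R_f\circ T.
\end{equation}
The \emph{mixed curvature function} $\MR(f_1,\ldots,f_{n-1})$ is the
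symmetric multilinear form with $\MR(f,\ldots,f)=R_f$. We extend it
complex-multilinearly to complex-valued functions.

The following reduction is standard; for $n=3$ it is the starting point of
\cite{How06}.

\begin{lem}
\label{lem:red}
Two analytic convex bodies in $\R^n$ have the same width if and only if their
support functions can be written as $e+p$ and $e+q$, with $e$ even and $p,q$
odd. In this case, they have the same brightness if and only if
\begin{alignat*}{2}
 R_p&=R_q &\qquad&\text{when }n=3,\\
 \MR(p,p,e)&=\MR(q,q,e) &&\text{when }n=4.
\end{alignat*}
\end{lem}

\begin{proof}
The width of $K$ in direction $x\in S^{n-1}$ is $h_K(x)+h_K(-x)$, which gives
the first claim. Its brightness is given by Cauchy's formula
$$
 \mathrm{vol}_{n-1}(K|\theta^\perp)=
 \frac12\int_{S^{n-1}}|\langle\theta,x\rangle|\,R_{h_K}(x)\,dx.
$$
This transform annihilates odd functions and is injective on even functions
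\cite[\S3.5]{Sch14}. Knowing the brightness is therefore equivalent to knowing
the even part of $R_{e+p}$, which is $\frac12(R_{e+p}+R_{e-p})$ by
\eqref{eq:cov}. By multilinearity, this equals $R_e+R_p$ when $n=3$ and
$R_e+3\MR(p,p,e)$ when $n=4$.
\end{proof}

\section{Uniqueness}
\label{sec:uniq}

In this section we prove Theorem \ref{thm:unique}. Writing $h_K=e+p$ and
$h_L=e+q$, we must show that one of $p-q$ and $p+q$ is linear.

\begin{proof}[Proof of Theorem \ref{thm:unique}\emph{(a)}]
Let $u=p+q$ and $v=p-q$, so that $\MR(u,v)=0$ by Lemma \ref{lem:red}. Suppose
that neither function is linear. Then $u,v$ agree on $S^2$ with homogeneous
polynomials $P,Q$ of odd degrees $a,b\ge3$ that are not divisible by $|x|^2$.
On $S^2$ we have $A_u=D^2P|_{x^\perp}-(a-1)P\,I$, and likewise for $v$.
Euler's identities $D^2P(x)x=(a-1)\nabla P$ and
$\langle\nabla P,x\rangle=aP$ yield
\begin{align*}
 \tr A_u\tr A_v&=(a-1)(b-1)(a+2)(b+2)\,PQ+\cdots,\\
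 \tr(A_uA_v)&=(a-1)(b-1)(ab+a+b+2)\,PQ+\cdots,
\end{align*}
where the omitted terms are homogeneous polynomials of degrees $a+b-2$ and
$a+b-4$. The difference of the left-hand sides is $2\MR(u,v)=0$. After
homogenizing, we find that $|x|^2$ divides $(a-1)(b-1)(a+b+2)PQ$. This is
impossible, as $|x|^2$ is irreducible.
\end{proof}

For the second part we need two classical facts. The first is the algebraic
lemma behind the Beez-Killing rigidity theorem, whose proof we recall.

\begin{lem}
\label{lem:beez}
Let $A,B$ be symmetric matrices whose quadratic forms have the same
determinant on every $2$-plane. If $A$ has rank at least $3$, then $B=\pm A$.
\end{lem}

\begin{proof}
An algebraic curvature tensor is determined by its sectional curvatures, so
$Ax\wedge Ay=Bx\wedge By$ for all $x,y$. Given $x_1$ with $Ax_1\ne0$, choose
$x_2,x_3$ so that the vectors $Ax_i$ are independent. Then $Bx_i$ lies in the
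span of $Ax_i,Ax_j$ for both $j\ne i$. Thus $Bx_i=\lambda_iAx_i$ with
$\lambda_i\lambda_j=1$ for $i\ne j$, so that $\lambda_1=\pm1$. The kernels of
$A$, $B-A$ and $B+A$ therefore cover the space, and one of the last two must
be the whole space.
\end{proof}

The second fact is due to Alexandrov \cite{Ale66} and M\"unzner \cite{Mun67}.

\begin{thm}
\label{thm:alex}
If the principal radii of curvature of an analytic convex body in $\R^3$
satisfy $(r_1-c)(r_2-c)\le0$ everywhere for some constant $c$, then the body
is a ball.
\end{thm}

We use it to treat the case that is not covered by Lemma \ref{lem:beez}.

\begin{lem}
\label{lem:rank}
Let $n\ge4$, and let $p$ be odd and analytic on $S^{n-1}$. If $D^2p$ has rank
at most $2$ everywhere, then $p$ is linear.
\end{lem}

\begin{proof}
Suppose that $D^2p(x_0)$ has rank $2$. We first show that it is indefinite.
By the constant rank theorem, $\nabla p$ maps a neighborhood $U$ of $x_0$ onto
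a surface. For $x\in U$, the space $N_x:=\ker D^2p(x)$ is tangent to the fiber
of $\nabla p$ through $x$. It is also the normal space of the image surface at
$\nabla p(x)$, and is thus constant along the fiber. As $x\in N_x$, the fiber
contains an open piece of $N_x$. Since $\dim N_x=n-2\ge2$, analyticity implies
that $\nabla p$ is constant on the connected set $N_x\backslash\{0\}$.

Fix $y\in N_{x_0}\backslash\{0\}$, and let $y(x)$ be its orthogonal projection
on $N_x$. Differentiating $\nabla p(y(x))=\nabla p(x)$ at $x_0$ shows that
$D^2p(y)$ has rank $2$. The signature of $D^2p$ is therefore constant on
$N_{x_0}\backslash\{0\}$. As $D^2p(-x_0)=-D^2p(x_0)$, it must be $(1,1)$.

It follows that $D^2p$ is nowhere definite on any $2$-plane. Now let $E$ be a
$3$-dimensional subspace. For large $c$, the restriction of $c|x|+p$ to $E$ is
the support function of a body that satisfies the hypothesis of Theorem
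\ref{thm:alex}. Hence $p$ is linear on $E$. As $E$ was arbitrary, $p$ is
linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}\emph{(b)}]
For every $3$-dimensional subspace $E$, the bodies $K|E$ and $L|E$ have the
same width and brightness. By Lemma \ref{lem:red}, $A_p(x)$ and $A_q(x)$ thus
have the same determinant on every $2$-plane in $x^\perp$. If $p$ and $q$ are
both linear, there is nothing to prove. Otherwise, by Lemma \ref{lem:rank},
one of $A_p,A_q$ has rank at least $3$ on an open set. Lemma \ref{lem:beez}
shows that $\|D^2(p-q)\|^2\|D^2(p+q)\|^2=0$ on that set, where $\|\cdot\|$ is
the Hilbert-Schmidt norm. By analyticity, one of the two factors vanishes
identically.
\end{proof}

\section{Vanishing mixed curvature}
\label{sec:null}

\subsection{Three dimensions}

Write $z=x_1+ix_2$, and define
\begin{equation}
\label{eq:phipsi}
 \varphi(x):=\frac{z^3}{|x|^2},\qquad
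 \psi(x):=\frac{z^3}{4|z|^2+3x_3^2}\;
 g\bigg(\frac{x_3}{\sqrt{4|z|^2+3x_3^2}}\bigg),
\end{equation}
where
$$
 g(s):=48+231s^2+280s^4+105s^6+105\,s(1+s^2)^3\arctan s.
$$
Both functions are $1$-homogeneous and real-analytic on
$\R^3\backslash\{0\}$. They are odd, as $g$ is even. The function $g$ was
chosen to be the even solution of
\begin{equation}
\label{eq:g}
 (1+7s^2)g-s(1+s^2)g'=48.
\end{equation}
To check this identity, note that the polynomial part of $g$ contributes
$48+105s^2(1+s^2)^3$ to the left-hand side. The last term contributes
$-105s^2(1+s^2)^3$, because $s(1+s^2)^3$ solves the homogeneous equation.

\begin{prop}
\label{prop:three}
The functions $u:=\re\varphi$ and $v:=\im\psi$ satisfy $\MR(u,v)=0$.
\end{prop}

\begin{proof}
By homogeneity and analyticity, it suffices to work on $\{x_3=1\}$. There
\begin{equation}
\label{eq:wirt}
 \MR(f,h)=4f_{z\bar z}h_{z\bar z}-2f_{zz}h_{\bar z\bar z}
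 -2f_{\bar z\bar z}h_{zz}.
\end{equation}
Set $\rho=|z|^2$ and $s=(3+4\rho)^{-1/2}$. Then $\varphi=z^3F(\rho)$ and
$\psi=z^3G(\rho)$ for the real functions $F=(1+\rho)^{-1}$ and $G=s^2g(s)$.
We have
$$
 \varphi_{zz}=z(6F+6\rho F'+\rho^2F''),\qquad
 \varphi_{z\bar z}=z^3(4F'+\rho F''),\qquad
 \varphi_{\bar z\bar z}=z^5F'',
$$
and likewise for $\psi$. Substituting in \eqref{eq:wirt} shows that
$\MR(\bar\varphi,\psi)$ is real, and that
\begin{align*}
 \MR(\varphi,\psi)
 &=-4z^6\big[3(FG''+F''G)-16F'G'-\rho(F'G')'\big]\\
 &=-\frac{4z^6}{(1+\rho)^3}
   \big[(3+4\rho)(1+\rho)G''+(16+14\rho)G'+6G\big]\\
 &=-\frac{4z^6}{(1+\rho)^3}\,\frac{d}{d\rho}
   \big[(3+4\rho)(1+\rho)G'+(9+6\rho)G\big].
\end{align*}
Now use $\frac{ds}{d\rho}=-2s^3$, $1+\rho=\frac{1+s^2}{4s^2}$ and
$9+6\rho=\frac{3(1+3s^2)}{2s^2}$. The last bracket becomes
$$
 \tfrac12\big[(1+7s^2)g(s)-s(1+s^2)g'(s)\big],
$$
which is constant by \eqref{eq:g}. Thus $\MR(\varphi,\psi)=0$, and therefore
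$$
 \MR(u,v)=\tfrac12\im\big[\MR(\varphi,\psi)+\MR(\bar\varphi,\psi)\big]=0,
$$
as claimed.
\end{proof}

\subsection{Four dimensions}

We now identify $\R^4$ with $\mathbb{C}^2$ and write $x=(z,w)$.

\begin{prop}
\label{prop:four}
There exist an origin-symmetric analytic convex body in $\R^4$ with support
function $e$, and a real-analytic function $\chi:S^3\to\mathbb{C}$ that is not
identically zero, such that $\MR(\chi,\chi,e)=0$ and
\begin{equation}
\label{eq:equiv}
 \chi(\zeta z,\omega w)=\zeta^2\omega\,\chi(z,w)
 \qquad\text{whenever }|\zeta|=|\omega|=1.
\end{equation}
\end{prop}

Note that \eqref{eq:equiv} forces $\chi$ to be odd. In the remainder of this
section, we put $\rho=|z|^2/|w|^2$ and denote $\rho\frac{d}{d\rho}$ by a dot.
A function is called analytic on $[0,\infty]$ if it is analytic on
$[0,\infty)$ and is an analytic function of $1/\rho$ at infinity. We begin by
reducing Proposition \ref{prop:four} to a first-order equation.

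\begin{lem}
\label{lem:ode}
Let $y,k$ be real-analytic on $[0,\infty]$ with $y(0)=k(0)=0$ and
$y(\infty)=k(\infty)=1$, and put $\kappa=1-k$. Suppose that the zeros of $k$
at $0$ and of $\kappa$ at $\infty$ are simple, and that on $(0,\infty)$ we
have $0<k<1$, $2\dot k>k\kappa$, and
\begin{equation}
\label{eq:main}
 2(1-y+2\kappa y)\,\dot y-2y^2\dot k=2y(1-y)^2(1-2k)-y^2(1-k^2).
\end{equation}
Then the conclusion of Proposition \ref{prop:four} holds.
\end{lem}

\begin{proof}
Define positive functions $F,H$ by $\dot F=-yF$, $2\dot H=kH$ and
$F(0)=H(0)=1$. Let
$$
 \chi:=\frac{z^2w}{|w|^2}F(\rho),\qquad e:=|w|\,H(\rho).
$$
The functions $F,H$ are analytic on $[0,\infty)$, while $\rho F$ and
$\rho^{-1/2}H$ are analytic in $1/\rho$ at infinity. Thus $\chi$ and $e$
extend analytically to $\R^4\backslash\{0\}$, and \eqref{eq:equiv} holds.

We compute Hessians on the hyperplane $\{\re w=1\}$, using coordinates
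$z=r\exp(i\theta)$ and $w=1+i\eta$. By rotation in $z$ and $w$, it suffices to
consider $\theta=\eta=0$ and $r>0$. Consider any $1$-homogeneous function of
the form $f(|z|,|w|)\,(z/|z|)^a(w/|w|)^b$, and put
$$
 U=r\partial_rf,\qquad W=f-U,\qquad S=r^2\partial_r^2f.
$$
Its Hessian in the frame $(r\partial_r,\partial_\theta,\partial_\eta)$ is
$$
 \begin{pmatrix}
 S&-iaW&ibU\\
 -iaW&U-a^2f&-abf\\
 ibU&-abf&W-b^2f
 \end{pmatrix}.
$$

For $e$ we have $a=b=0$, and this matrix is
$e\cdot\mathrm{diag}(2\dot k-k\kappa,\,k,\,\kappa)$. It is positive definite
by assumption. As the zeros of $k$ and $\kappa$ are simple, we have
$e=|w|+c_1|z|^2/|w|+O(|z|^4)$ near $z=0$ and
$e=c_2|z|+c_3|w|^2/|z|+O(|w|^4)$ near $w=0$, with $c_i>0$. So $A_e$ is
positive definite everywhere, and $e$ is the support function of a symmetric
analytic body.

For $\chi$ we have $a=2$ and $b=1$. Since the matrix of $e$ is diagonal, only
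the principal $2\times2$ minors of the matrix of $\chi$ contribute to
$\MR(\chi,\chi,e)$. The latter is therefore a nonzero multiple of
\begin{equation}
\label{eq:minors}
 -(2\dot k-k\kappa)(U+2W)^2+kU(U-S)+\kappa\big(4W^2-S(3U+4W)\big).
\end{equation}
Here $f=\rho F(\rho)$ with $\rho=r^2$, so that
$$
 U=2(1-y)f,\qquad W=(2y-1)f,\qquad S=\big(2(1-y)(1-2y)-4\dot y\big)f.
$$
Dividing \eqref{eq:minors} by $4f^2$, we obtain
$$
 -(2\dot k-k\kappa)y^2+2k(1-y)\big(y(1-y)+\dot y\big)
 +\kappa\big(2(1+y)\dot y-y(2-y)(1-2y)\big).
$$
As $(2-y)(1-2y)=2(1-y)^2-y$, this is the difference between the two sides of
\eqref{eq:main}.
\end{proof}

It remains to solve \eqref{eq:main}. We will take $k$ to pass rapidly from
$0$ to $1$, and follow an analytic solution $y$ from infinity back to the
origin. To start the solution we use the theorem of Briot and Bouquet
\cite[\S11.1]{Hil76}: if $\Phi$ is analytic near $(0,c_0)$, $\Phi(0,c_0)=0$,
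and $\partial_c\Phi(0,c_0)$ is not a positive integer, then the equation
$\xi\frac{dc}{d\xi}=\Phi(\xi,c)$ has a unique analytic solution with
$c(0)=c_0$. This solution is real if the data are real.

\begin{proof}[Proof of Proposition \ref{prop:four}]
Let $\Lambda>5000$ be a constant to be chosen below. The relation
$$
 \rho=\frac{k}{1-k}\exp\bigg(-\int_0^k
 \frac{\Lambda\,dt}{1+\Lambda t(1-t)}\bigg)
$$
defines an analytic diffeomorphism $k:[0,\infty]\to[0,1]$ that satisfies
\begin{equation}
\label{eq:k}
 \dot k=k\kappa(1+\Lambda k\kappa).
\end{equation}
Thus $k$ meets the requirements of Lemma \ref{lem:ode}, and \eqref{eq:main}
takes the form
\begin{equation}
\label{eq:y}
 2(1-y+2\kappa y)\,\dot y=2y(1-y)^2(1-2k)+y^2\kappa^2(2\Lambda k^2-1).
\end{equation}
This equation is nonsingular for $0<\rho<\infty$ and $0\le y\le1$, and $y=0$
is a solution. We will also use that \eqref{eq:main} can be written as
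\begin{equation}
\label{eq:N}
 \dot N=2y(1-y)^2(1-2k)-y^2(1-k^2),\qquad
 N:=2y+(1-2k)y^2.
\end{equation}

\medskip
\emph{Step 1: the solution at infinity.}
Substituting $y=1-\kappa c$ and $\xi=1/\rho$ in \eqref{eq:y} and cancelling
$\kappa^2$ gives
$$
 \xi\frac{dc}{d\xi}=\Phi(\xi,c):=
 \frac{2yc^2(1-2k)+y^2(2\Lambda k^2-1)}{2(c+2y)}-k(1+\Lambda k\kappa)\,c.
$$
At $\xi=0$ we have $k=y=1$, so that
$$
 \Phi(0,c)=\frac{2\Lambda-(2c+1)^2}{2(c+2)}.
$$
This function has a zero $c_0>0$, at which its derivative is negative. The
Briot-Bouquet theorem provides a solution $y$ of \eqref{eq:y} that is analytic
at infinity, with $y(\infty)=1$ and $0<y<1$ for large $\rho$.

\medskip
\emph{Step 2: crossing the transition.}
Define $\rho_0$ by $k(\rho_0)=\frac1{100}$. If $y=1$ at some $\rho\ge\rho_0$,
then $\dot y>0$ there by \eqref{eq:y}. As $\rho$ decreases to $\rho_0$, the
solution can therefore reach neither $1$ nor $0$. Hence it extends to
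$[\rho_0,\infty)$ with values in $(0,1)$.

Note that $N=1-(1-y)^2+2\kappa y^2$, and that $N(\infty)=1$. Wherever
$N\ge1$, we have $(1-y)^2\le2\kappa$, and thus $\dot N\ge-6\kappa$ by
\eqref{eq:N}. Using \eqref{eq:k}, we obtain
$$
 N(\rho_0)\le1+6\int_{\rho_0}^\infty\kappa\,\frac{d\rho}{\rho}
 =1+6\int_{1/100}^1\frac{dk}{k(1+\Lambda k(1-k))}.
$$
The last integral tends to zero as $\Lambda\to\infty$. We fix $\Lambda$ so
large that $N(\rho_0)\le1.01$.

\medskip
\emph{Step 3: the solution at the origin.}
For $\rho\le\rho_0$ and $y>0$, we have $N\ge2y+0.98y^2$. Thus $N\le1.01$
implies $y<\frac37$, and in that case \eqref{eq:N} yields
$$
 \dot N\ge\big(2\cdot\tfrac{16}{49}\cdot0.98-\tfrac37\big)y
 \ge\tfrac15y\ge\tfrac1{15}N.
$$
The bound $N\le1.01$ is therefore preserved as $\rho$ decreases. It follows
that the solution extends to $(0,\rho_0]$, and that $0<y\le N=O(\rho^{1/15})$.

Finally, write \eqref{eq:y} as $\dot y=y\,\Theta(\rho,y)$, where $\Theta$ is
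analytic near $(0,0)$ and $\Theta(0,0)=1$. Then $b:=y/\rho$ satisfies
\begin{equation}
\label{eq:b}
 \frac{db}{d\rho}=b\,\frac{\Theta(\rho,\rho b)-1}{\rho}.
\end{equation}
As $\Theta(\rho,y(\rho))-1=O(\rho^{1/15})$, the function $\log b$ has a finite
limit at $0$. The right-hand side of \eqref{eq:b} is analytic in $(\rho,b)$
near $\{0\}\times\R$, so $b$ extends analytically to $\rho=0$. Thus $y$ is
analytic on $[0,\infty]$ with $y(0)=0$, and Lemma \ref{lem:ode} applies.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

Proposition \ref{prop:three} shows that $u+v$ and $u-v$ have the same
curvature function. However, they are mirror images of each other under
$x_2\mapsto-x_2$. We remove this defect by a linear change of variables, which
preserves equality of curvature functions but does not preserve congruence.

\subsection{Breaking the symmetry}

\begin{lem}
\label{lem:break}
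There exist odd analytic functions $p,q$ on $S^2$ with $R_p=R_q\not\equiv0$,
such that $p\circ O-q$ is not linear for any $O\in O(3)$.
\end{lem}

\begin{proof}
We start from $p=u+v$ and $q=u-v$, for which $R_p=R_q$. Neither $p+q$ nor
$p-q$ is linear, as $u$ and $v$ are nonzero and have angular frequency $3$
about the $x_3$-axis. On $\{x_1=1\}$, the Hessian of $u$ at $(1,0,0)$ is
$\mathrm{diag}(-8,-2)$. That of $v$ vanishes, since $v$ is odd in $x_2$ and
even in $x_3$. Thus $R_p\not\equiv0$.

For odd $f$ with $R_f\not\equiv0$, the convex hull of
$\{0\}\cup\{x\ne0:|R_f(x)|\ge1\}$ is an origin-symmetric convex body. Denote
its John ellipsoid by $\mathcal{E}(f)$. It is unchanged if a linear function
is added to $f$, and \eqref{eq:cov} gives
$\mathcal{E}(f\circ T)=T^{-1}\mathcal{E}(f)$ when $|\det T|=1$. After a common
linear change of variables, we may assume that
$\mathcal{E}(p)=\mathcal{E}(q)$ is a ball. After subtracting linear functions,
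we may also assume that $p,q$ are orthogonal to all linear functions in
$L^2(S^2)$.

Let $S_\theta$ be the reflection in $\theta^\perp$, and fix $x\in S^2$. As
$\theta$ ranges over $S^2$, so does $S_\theta x$. The analytic function
$\theta\mapsto p(S_\theta x)$ is therefore not constant, and it takes the
values $\pm q(x)$ only on a null set. We can thus choose an orthonormal basis
$\theta_1,\theta_2,\theta_3$ so that $p\circ S_{\theta_i}\ne\pm q$ for all
$i$. Let $T$ be diagonal in this basis, with distinct positive entries and
determinant one.

We claim that $p\circ T$ and $q\circ T$ have the required property. Suppose
that $p\circ T\circ O-q\circ T$ is linear. Then $O$ preserves the ellipsoid
$T^{-1}\mathcal{E}(p)$, whose axes have distinct lengths. Hence $O$ is one of
$\pm I,\pm S_{\theta_i}$, and commutes with $T$. It follows that $p\circ O-q$
is linear. Being orthogonal to all linear functions, it vanishes. As $p$ is
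odd, this contradicts either $p\ne\pm q$ or the choice of basis.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $p,q$ be as in Lemma \ref{lem:break}. For all sufficiently small
$\varepsilon>0$, the functions $h_M+\varepsilon p$ and $h_M+\varepsilon q$ are
the support functions of analytic convex bodies $K$ and $L$. By Lemma
\ref{lem:red}, these bodies have the width of $M$ and have the same
brightness. If they were congruent, then $h_K\circ O-h_L$ would be linear for
some $O\in O(3)$. Taking odd parts contradicts Lemma \ref{lem:break}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hedge}]
Take the hedgehogs defined by the functions $p,q$ of Lemma \ref{lem:break}.
An isometric copy of the first has the form $\nabla f(S^2)$, where
$f=p\circ O+\ell$ with $O\in O(3)$ and $\ell$ linear. It therefore suffices to
show that $\nabla f(S^2)=\nabla q(S^2)$ implies $f=q$.

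Near a point where $R_q\ne0$, the map $\nabla q$ parametrizes an embedded
surface $\Sigma$ whose normal at $\nabla q(x)$ is $x$. The same is true for
$f$, while $\nabla f$ maps $\{R_f=0\}$ to a set of zero area by the area
formula. Some regular piece of $\nabla f(S^2)$ must therefore meet $\Sigma$ in
a set of positive area. At almost every point of this set, the two surfaces
have the same tangent plane. As $\nabla f$ is even, we obtain
$\nabla f(x)=\nabla q(x)$, and thus $f(x)=q(x)$, on a subset of $S^2$ of
positive measure. Analyticity now gives $f=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $e,\chi$ be as in Proposition \ref{prop:four}, and define the odd
functions $p_\tau:=\re(\exp(i\tau)\chi)$. Since $\MR(\chi,\chi,e)=0$, the
function
$$
 \MR(p_\tau,p_\tau,e)=\tfrac12\MR(\chi,\bar\chi,e)
$$
does not depend on $\tau$. By \eqref{eq:equiv}, $p_\tau-p_\sigma$ is linear
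only if $\tau=\sigma$ in $\R/2\pi\mathbb{Z}$. Both properties are preserved
when $e$ and all $p_\tau$ are composed with the same $T\in GL(4)$, by the
polarized form of \eqref{eq:cov}. We may therefore assume that the body with
support function $e$ has a John ellipsoid with four distinct axis lengths.
Then at most $16$ orthogonal maps preserve $e$.

For small $\varepsilon>0$ and all $\tau$, the function $e+\varepsilon p_\tau$
is the support function of an analytic convex body $K_\tau$. Part (a) follows
from Lemma \ref{lem:red}. If $K_\sigma$ is congruent to $K_\tau$, then there
is an orthogonal map $O$ such that $e\circ O=e$ and $p_\tau\circ O-p_\sigma$
is linear. Given $\tau$ and $O$, at most one $\sigma$ has this property, which
proves part (b).
\end{proof}

\subsection{An explicit example}

The symmetry can also be broken by the choice of width, in which case the
bodies can be written down in closed form. With $\varphi,\psi$ as in
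\eqref{eq:phipsi} and $\varepsilon>0$ small, let $K_\pm$ have support
functions
$$
 h_\pm(x)=\sqrt{3x_1^2+2x_1x_2+3x_2^2+x_3^2}
 +\varepsilon\big(\re\varphi(x)\pm\im\psi(x)\big).
$$
These analytic bodies have the same width and brightness by Lemma
\ref{lem:red} and Proposition \ref{prop:three}.

A congruence between them would have to preserve the even part of $h_\pm$.
Its linear part would thus belong to the group generated by $z\mapsto-z$,
$z\mapsto i\bar z$ and $x_3\mapsto-x_3$. The odd part of $h_+$ is
$\varepsilon\re(\varphi-i\psi)$, and this group sends it to
$$
 \pm\varepsilon\re(\varphi-i\psi)\qquad\text{or}\qquad
 \pm\varepsilon\re\big(i(\varphi+i\psi)\big).
$$
Each of these functions differs from the odd part
$\varepsilon\re(\varphi+i\psi)$ of $h_-$ by a nonzero function of angular
frequency $3$, which cannot be linear. Thus $K_+$ and $K_-$ are not congruent.

\end{document}
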